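\documentclass[reqno]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,enumitem}
\usepackage{hyperref}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lms}{\LL^2_{ms}}
\newcommand{\Lstr}{\LL^2_{str}}
\newcommand{\Lsc}{\LL^2_{sc}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\WF}{\mathrm{WF}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cof}{cof}
\newcommand{\map}[3]{{#1}:{#2}\longrightarrow{#3}}
\newcommand{\Set}[2]{\{#1~\vert~#2\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
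\newtheorem{question}[theorem]{Question}

\title{Second-order quantification over small sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the least supercompact cardinal is the least strong compactness cardinal, in the ordinary sense, of a syntactically defined fragment of second-order logic. In this fragment, negation applies only to first-order formulas, and universal second-order quantifiers range over sets of smaller cardinality than a given set. A further restriction yields a fragment whose upward L\"owenheim--Skolem--Tarski number is the least strong cardinal, and adding generalized quantifiers to it characterizes the principle ``$\Ord$ is Woodin''. These results use neither outer models, nor Henkin models, nor omitted types. We also show that ordinary compactness cannot characterize measurability or strongness. Finally, we answer a question of Holy, L\"ucke and M\"uller by proving that the least $\Psi_{gss}$-large cardinal is singular if and only if there is a supercompact cardinal.
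\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

This paper is concerned with the problem of recognizing large cardinals below extendibility in the model theory of second-order logic $\LL^2$. Recall that an infinite cardinal $\kappa$ is a \emph{strong compactness cardinal} for a logic $\LL$ if an $\LL$-theory has a model whenever it is \emph{${<}\kappa$-satisfiable}, i.e., whenever all of its subsets of size less than $\kappa$ have models. The prototype of the results that we are looking for is the following.

\begin{theorem}[Magidor \cite{Magidor}]\label{theorem:Magidor}
The strong compactness cardinals for $\LL^2$ are exactly the cardinals that are greater than or equal to an extendible cardinal.
\end{theorem}

The known analogues of this theorem for strong and supercompact cardinals all change the meaning of compactness. Benda \cite{Benda}, Boney \cite{Boney}, and Hayut and Magidor \cite{HM} describe supercompactness by requiring models to omit types. Henkin models of various kinds are used for strong cardinals in \cite{Boney} and \cite{BO}, for Woodin cardinals in \cite{BDGM}, and for supercompact cardinals in \cite{OP}. Holy, L\"ucke and M\"uller \cite{HLM} keep the standard semantics. They ask for natural classes of ${<}\kappa$-satisfiable $\LL^2$-theories whose satisfiability expresses that a given large cardinal exists at or below $\kappa$. Their solution, \emph{outward compactness}, selects these theories by testing them in outer models that appear in collapse extensions of the universe.

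We will show that the theories can instead be selected by their syntax. To see how, recall that Theorem \ref{theorem:Magidor} rests on the sentence
\begin{equation}\label{equation:full}
\text{``$\in$ is well-founded and every subset of an element is an element''.}
\end{equation}
If $\map{j}{V}{M}$ is an ultrapower by a normal fine measure on $\pow_\kappa(\nu)$, then the structure $j(V_\nu)$ fails to satisfy \eqref{equation:full}, since it misses some subsets. However, for suitable $\nu$, this structure has cardinality $\nu^+$, while $M$ is closed under $\nu$-sequences. Hence \emph{every missing subset is as large as the whole structure}. If we only assert \eqref{equation:full} for subsets that are smaller than the structure, then $j(V_\nu)$ is a genuine model. Conversely, every large model of the weakened sentence is still very closed. This suggests the following fragments of $\LL^2$.

Uppercase letters denote second-order variables. We write $\WF(X)$ for the second-order formula stating that the binary relation $X$ is well-founded, and $|X|<|Z|$ for the formula stating that there is no injection of $Z$ into $X$.

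\begin{definition}\label{definition:fragments}
\begin{enumerate}
\item $\Lms$ is the smallest class of formulas that contains all first-order formulas (possibly with free second-order variables) and all formulas $\WF(X)$, and is closed under $\wedge$, $\vee$, $\exists x$, $\forall x$ and $\exists X$.
\item $\Lstr$ is obtained by also closing under the operations
\[\varphi ~\longmapsto~ \forall X\,[(X\subseteq Y^n\wedge|Y|<|Z|)\longrightarrow\varphi].\]
\item $\Lsc$ is obtained by closing under all of the above and the operations
\[\varphi ~\longmapsto~ \forall X\,[|X|<|Z|\longrightarrow\varphi].\]
\end{enumerate}
Here $X$, $Y$ and $Z$ are distinct, $X$ has any arity $n$, and $Y$ and $Z$ are unary.
\end{definition}

These fragments carry the standard semantics of $\LL^2$, and their definition mentions no particular cardinal. They are not closed under negation, so they are positive logics, like those of \cite{SV} and \cite{OW}. The notion of an abstract logic used in \cite{BDGM}, \cite{GO} and \cite{HLM} allows this.

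We consider one more classical property. Following \cite{GKV} and \cite{GO}, we call $\kappa$ a \emph{ULST cardinal} for $\LL$ if every model of an $\LL$-sentence $\varphi$ of size at least $\kappa$ is a substructure of arbitrarily large models of $\varphi$. If the same is true for $\LL$-theories in place of sentences, then $\kappa$ is a \emph{strong ULST cardinal}. By considering diagrams, we see that every strong compactness cardinal is a strong ULST cardinal. We can now state our main results.

\begin{theorem}\label{theorem:sc}
The following statements are equivalent for every infinite cardinal $\kappa$:
\begin{enumerate}
\item Some cardinal $\mu\leq\kappa$ is supercompact.
\item $\kappa$ is a strong compactness cardinal for $\Lsc$.
\item $\kappa$ is a ULST cardinal for $\Lsc$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{theorem:str}
The following statements are equivalent for every infinite cardinal $\kappa$:
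\begin{enumerate}
\item Some cardinal $\mu\leq\kappa$ is strong.
\item $\kappa$ is a strong ULST cardinal for $\Lstr$.
\item $\kappa$ is a ULST cardinal for $\Lstr$.
\end{enumerate}
\end{theorem}

Together with Proposition \ref{proposition:compactStr} below, these theorems supply the two middle rows of the following table. The outer rows come from results of Magidor, of Gitman and Osinski \cite{GO}, and of Boney and Osinski \cite{BO} (see Remark \ref{remark:ms}).

\medskip
\begin{center}
\begin{tabular}{l|l|l}
Logic & Least ULST cardinal & Least strong compactness cardinal\\ \hline
$\Lms$ & least measurable & least $\omega_1$-strongly compact\\
$\Lstr$ & least strong cardinal $\mu$ & least $\mu$-strongly compact\\
$\Lsc$ & least supercompact & least supercompact\\
$\LL^2$ & least extendible & least extendible
\end{tabular}
\end{center}
\medskip

In Section \ref{section:limits}, we show that the use of ULST cardinals in Theorem \ref{theorem:str} cannot be avoided. It is consistent with ``$\Ord$ is Woodin'' that every logic with mild closure properties that has a strong compactness cardinal is already compact. Thus supercompactness can be characterized by ordinary compactness, while measurability and strongness cannot.

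Makowsky \cite{Makowsky} proved that Vop\v{e}nka's Principle holds if and only if all abstract logics have strong compactness cardinals. Counterparts for ``$\Ord$ is Woodin'' were obtained through outward compactness in \cite{HLM}, through Henkin models in \cite{BO}, and through downward L\"owenheim--Skolem properties of class-sized logics in \cite{OW}. In Section \ref{section:VP}, we add a generalized quantifier $K$, applied only to small sets, to our fragments. This gives a counterpart for set-sized logics with their standard semantics.

\begin{theorem}\label{theorem:global}
\begin{enumerate}
\item The following schemes are equivalent over $\ZFC$:
\begin{enumerate}
\item $\Ord$ is Woodin.
\item For every generalized quantifier $K$, there is a strong ULST cardinal for $\Lstr(K)$.
\item For every generalized quantifier $K$, there is a ULST cardinal for $\Lstr(K)$.
\end{enumerate}
\item The following schemes are equivalent over $\ZFC$:
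\begin{enumerate}
\item Vop\v{e}nka's Principle.
\item For every generalized quantifier $K$, there is a strong compactness cardinal for $\Lsc(K)$.
\item For every generalized quantifier $K$, there is a ULST cardinal for $\Lsc(K)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Finally, Holy, L\"ucke and M\"uller associate a notion of \emph{$\Psi_{gss}$-largeness} with globally superstrong cardinals. They ask whether it holds exactly from the first globally superstrong cardinal on, and whether the least $\Psi_{gss}$-large cardinal can be singular \cite[Question 7.3]{HLM}. In Section \ref{section:gss}, we show that both answers are decided by supercompactness.

\begin{theorem}\label{theorem:gss}
\begin{enumerate}
\item If $\sigma$ is the least supercompact cardinal, then there is a $\Psi_{gss}$-large cardinal below $\sigma$, the least such cardinal is singular, and all globally superstrong cardinals are greater than $\sigma$.
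\item If there is no supercompact cardinal, then the least $\Psi_{gss}$-large cardinal, if it exists, is globally superstrong.
\end{enumerate}
\end{theorem}

Our results have two limitations. We do not obtain logics that are closed under negation, and we do not obtain a characterization of strong compactness. Both problems are stated in Section \ref{section:questions}.

\section{Persistence}\label{section:persistence}

The fragments in Definition \ref{definition:fragments} are designed to pass from sufficiently closed transitive models to the universe. As in \cite{HLM}, let $\ZFC^*$ denote $\ZFC$ with Replacement and Separation restricted to $\Sigma_2$-formulas. Cardinalities are computed in $V$ unless we say otherwise.

\begin{lemma}\label{lemma:persistence}
Let $M$ be a transitive model of $\ZFC^*$, let $\fA\in M$ be a structure, and let $\lambda\geq|\fA|$ be an infinite cardinal. Assume that, in $M$, the structure $\fA$ satisfies a formula $\varphi$ under some assignment. Then the same is true in $V$ in each of the following cases:
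\begin{enumerate}
\item $\varphi\in\Lms$.
\item $\varphi\in\Lstr$ and $\pow(\alpha)\subseteq M$ for all $\alpha\in M\cap\lambda$.
\item $\varphi\in\Lsc$ and every subset of $M$ of size less than $\lambda$ is an element of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $\varphi$. First-order formulas and well-foundedness are absolute, and the steps for $\wedge$, $\vee$, $\exists x$, $\forall x$ and $\exists X$ are immediate. For the remaining steps, note that if $X,Z\in M$ and $|X|<|Z|$ holds in $V$, then it also holds in $M$.

Assume that $\forall X\,[(X\subseteq Y^n\wedge|Y|<|Z|)\to\psi]$ holds in $M$, and that $X\subseteq Y^n$ and $|Y|<|Z|$ hold in $V$. Then $|Y^n|<\lambda$, so $M$ contains a bijection between $Y^n$ and an ordinal below $\lambda$. In both (2) and (3), it follows that $X\in M$. Hence $\psi(X)$ holds in $M$ and, by induction, in $V$.

Finally, in case (3), assume that $\forall X\,[|X|<|Z|\to\psi]$ holds in $M$ and that $|X|<|Z|$ holds in $V$. Then $|X|<\lambda$ and so $X\in M$. We conclude as before.
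\end{proof}

We will apply this lemma to structures in the target model of an elementary embedding $j$. Since our formulas are finite, $j$ acts on them by renaming their symbols. We therefore identify models of $j[T]$ with models of $T$.

\begin{remark}\label{remark:ms}
Let $\LL(Q^{WF})$ be first-order logic with the well-foundedness quantifier. Its ULST cardinals are the cardinals greater than or equal to a measurable cardinal, and its strong compactness cardinals are the $\omega_1$-strongly compact cardinals (see \cite[Section 5]{GO}, where the second result is attributed to Magidor). Every $\LL(Q^{WF})$-sentence is equivalent to an $\Lms$-sentence. Moreover, the proofs in \cite{GO} obtain the required models inside inner models. By Lemma \ref{lemma:persistence}(1), both results therefore also hold for $\Lms$.
\end{remark}

The next observation is in the spirit of the preservation theorems of Feferman and Kreisel \cite{FK}. It shows that our fragments capture all sentences to which Lemma \ref{lemma:persistence} applies, at least on structures of suitable size. It will not be used later.

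\begin{proposition}
Let $\varphi$ be an $\LL^2$-sentence in a finite language.
\begin{enumerate}
\item If the conclusion of Lemma \ref{lemma:persistence} holds for $\varphi$ whenever $M$ is closed as in case (2), then there is an $\Lstr$-sentence that is equivalent to $\varphi$ on all structures of infinite size $\lambda=2^{<\lambda}$.
\item If it holds whenever $M$ is closed as in case (3), then there is an $\Lsc$-sentence that is equivalent to $\varphi$ on all structures of infinite size $\lambda=\lambda^{<\lambda}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (2), let $\psi$ say that there is a well-founded extensional relation $E$ on the universe with the following properties:
\begin{itemize}
\item The resulting structure is a model of $\ZFC^*$.
\item Every set that is smaller than the universe is the $E$-extension of an element.
\item Some element codes a copy of the given structure and is believed to satisfy $\varphi$.
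\end{itemize}
This is an $\Lsc$-sentence, and it implies $\varphi$ by assumption. Conversely, let $\fA$ be a model of $\varphi$ with universe $\lambda=\lambda^{<\lambda}$. Pick $\theta>\lambda$ of cofinality at least $\lambda$ with $\fA\in V_\theta\models\ZFC^*$. An elementary submodel of $V_\theta$ of size $\lambda$ that includes $\lambda\cup\{\fA\}$ and is closed under ${<}\lambda$-sequences witnesses $\psi$.

For (1), restrict the second clause to subsets of those $E$-extensions that are smaller than the universe. Then use a submodel of size $\lambda$ that includes $\lambda\cup\{\fA\}$ and $\pow(\alpha)$ for all $\alpha<\lambda$.
\end{proof}

\section{Critical points}\label{section:critical}

Upward L\"owenheim--Skolem properties produce elementary embeddings into large models, but they give no control over the image of the critical point. In this section, we collect the facts needed to deal with this. The arguments are variations of standard ones (see \cite[Sections 22, 23 and 26]{Kanamori} and \cite[Section 2]{HLM}). All classes are definable with parameters. Recall that $V_\theta=H_\theta$ holds whenever $\theta$ is a $\beth$-fixed point.

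\begin{lemma}\label{lemma:extend}
Let $\theta$ be an uncountable cardinal, let $\alpha$ be a limit ordinal with $V_\alpha\in H_\theta$, and let $\map{j}{H_\theta}{N}$ be an elementary embedding into a transitive set. Then there is an inner model $M$ and an elementary embedding $\map{i}{V}{M}$ with $i(X)=j(X)$ for all $X\subseteq V_\alpha$.
\end{lemma}

\begin{proof}
Form the extender ultrapower of $V$ whose elements $[a,f]$ are given by some $a\in j(V_\alpha)$ and a function $f$ with domain $V_\alpha$, where
\[[a,f]\in[b,g] ~\Longleftrightarrow~ \langle a,b\rangle\in j(\Set{\langle x,y\rangle\in V_\alpha}{f(x)\in g(y)}),\]
and equality is defined likewise. This structure is set-like and satisfies \L o\'s' Theorem.

Assume that $\langle[a_n,f_n]~\vert~n<\omega\rangle$ is a descending sequence. Compose the functions $f_n$ with the rank function, and then with the transitive collapse of the union of the resulting ranges. This yields ordinal-valued functions $g_n\in H_\theta$ such that $f_{n+1}(x)\in f_n(y)$ implies $g_{n+1}(x)<g_n(y)$. Then the ordinals $j(g_n)(a_n)$ are strictly decreasing, a contradiction.

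Hence the ultrapower is well-founded, and we obtain $\map{i}{V}{M}$. For functions $\map{f}{V_\alpha}{V_\alpha}$, the assignment $[a,f]\mapsto j(f)(a)$ is an isomorphism between the transitive sets $i(V_\alpha)$ and $j(V_\alpha)$. It is therefore the identity, and it maps $i(X)$ onto $j(X)$ for all $X\subseteq V_\alpha$.
\end{proof}

\begin{definition}
Let $C$ be a class and let $\mu\leq\beta$ be ordinals.
\begin{enumerate}
\item $\mu$ is \emph{$(\beta,C)$-strong} if there is an elementary embedding $\map{j}{V}{M}$ into an inner model with $\crit(j)=\mu$, $j(\mu)>\beta$, $V_\beta\subseteq M$ and $j(C\cap V_\mu)\cap V_\beta=C\cap V_\beta$.
\item $\mu$ is \emph{$(\beta,C)$-supercompact} if there is such an embedding with $j[\beta]\in M$.
\item $\mu$ is \emph{$C$-strong} (or \emph{$C$-supercompact}) if the respective property holds for all $\beta\geq\mu$.
\end{enumerate}
\end{definition}

For $C=\emptyset$, we obtain the strong and the supercompact cardinals. The principle \emph{``$\Ord$ is Woodin''} states that there is a $C$-strong cardinal for every class $C$. To treat both notions at once, we let the word \emph{large} stand either for \emph{strong} throughout or for \emph{supercompact} throughout.

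These properties are local. By Lemma \ref{lemma:extend}, the class embedding can be replaced by an embedding $\map{j}{H_\chi}{N}$ into a transitive set, where $\chi=|V_{\beta+\omega}|^+$. By collapsing the Skolem hull of the range of $j$, the set $V_\beta\cup\{\beta\}$ and, in the supercompact case, the point $j[\beta]$, we can arrange that $|N|=|H_\chi|$. In this formulation, \emph{$(\beta,C)$-largeness is absolute between $V$ and $\langle V_\theta,\in,C\cap V_\theta\rangle$ for every $\beth$-fixed point $\theta>\beta$}. We refer to this fact as \emph{locality}.

\begin{lemma}\label{lemma:transitive}
Let $\mu<\nu\leq\beta$. If $\mu$ is $(\gamma,C)$-large for all $\gamma\in[\mu,\nu)$ and $\nu$ is $(\beta,C)$-large, then $\mu$ is $(\beta,C)$-large.
\end{lemma}

\begin{proof}
Let $\map{i}{V}{M}$ witness that $\nu$ is $(\beta,C)$-large, and set $D=i(C\cap V_\nu)$. Since $\nu$ is a $\beth$-fixed point and $\beta<i(\nu)$, locality and elementarity show that $\mu$ is $(\beta,D)$-large in $M$. Let $\map{k}{M}{M'}$ witness this in $M$, and set $e=k\circ i$. Then $\crit(e)=\mu$, $e(\mu)=k(\mu)>\beta$, $V_\beta\subseteq M'$ and
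\[e(C\cap V_\mu)\cap V_\beta ~=~ k(D\cap V_\mu)\cap V_\beta ~=~ D\cap V_\beta ~=~ C\cap V_\beta.\]
In the supercompact case, the function $f=i\restriction\beta$ is in $M$, and $e[\beta]$ is the image of $k[\beta]\in M'$ under $k(f)\in M'$.
\end{proof}

\begin{lemma}\label{lemma:critical}
Let $\theta$ be a $\beth$-fixed point and let
\[\map{j}{\langle V_\theta,\in,C\cap V_\theta\rangle}{\langle N,\in,P\rangle}\]
be an elementary embedding with critical point $\mu$. Assume that $N$ is transitive, $V_\theta\in N$ and $P\cap V_\theta=C\cap V_\theta$. Then:
\begin{enumerate}
\item $\mu$ is $(\beta,C)$-strong for all $\beta\in[\mu,\theta)$.
\item If $j[\beta]\in N$ for all $\beta<\theta$, then $\mu$ is $(\beta,C)$-supercompact for all $\beta\in[\mu,\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, we note that $N$ is correct about $(\beta,P)$-largeness for all $\beta<\theta$. Indeed, the locality of largeness at $\beth$-fixed points is a true statement of the structure $\langle V_\theta,\in,C\cap V_\theta\rangle$. Hence it holds in $\langle N,\in,P\rangle$, where we can apply it to the $\beth$-fixed point $\theta$.

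We now prove both statements by induction on $\beta$. Set $\nu=j(\mu)$. If $\beta<\nu$, then the embedding given by Lemma \ref{lemma:extend} for $\alpha=\beta+\omega$ witnesses that $\mu$ is $(\beta,C)$-large.

Assume that $\nu\leq\beta$. Then $j(\beta)>\beta$, because otherwise $j$ would restrict to a non-trivial elementary embedding of $V_{\beta+2}$ into itself, contradicting Kunen's theorem \cite[Corollary 23.14]{Kanamori}. By induction and locality, the domain of $j$ believes that $\mu$ is $(\gamma,C)$-large for all $\gamma\in[\mu,\beta)$. Hence $N$ believes that $\nu$ is $(\gamma,P)$-large for all $\gamma\in[\nu,j(\beta))$. In particular, $\nu$ really is $(\beta,C)$-large, and we can apply Lemma \ref{lemma:transitive}.
\end{proof}

In the other direction, we need embeddings whose images are no larger than their strength.

\begin{lemma}\label{lemma:small}
If $\mu$ is $C$-strong and $\lambda>\mu$ is a $\beth$-fixed point, then there is an elementary embedding $\map{j}{V}{M}$ with $\crit(j)=\mu$, $j(\mu)\geq\lambda$, $V_\lambda\subseteq M$, $j(C\cap V_\mu)\cap V_\lambda=C\cap V_\lambda$, and $|j(x)|\leq\lambda$ for all sets $x$ with $|x|<\lambda$.
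\end{lemma}

\begin{proof}
Let $\map{i}{V}{M_0}$ witness that $\mu$ is $(\lambda,C)$-strong. The class of all $i(f)(a)$, where $a\in V_\lambda$ and $f$ is a function on $V_\mu$, is an elementary submodel of $M_0$ that includes $V_\lambda$ and the range of $i$. Let $j$ be the composition of $i$ with the transitive collapse of this class. The collapse fixes $V_\lambda$ pointwise, which yields all but the last property. Finally, $|j(x)|\leq|x|^\mu\cdot\lambda=\lambda$ holds whenever $|x|<\lambda$.
\end{proof}

\section{\texorpdfstring{$\LL^2$}{L2}-characterizations}\label{section:characterizations}

We start by extracting embeddings from large superstructures. The use of a truth predicate and of a least counterexample in the next two proofs is taken from the work of Gitman and Osinski on $\LL^2$ \cite[Sections 4 and 6]{GO}.

\begin{lemma}\label{lemma:sentence}
Let $\theta$ be a $\beth$-fixed point and let $C$ be a class. There is an expansion $\fA$ of $\langle V_\theta,\in,C\cap V_\theta\rangle$ to a finite language, and there are sentences $\varphi_{str}\in\Lstr$ and $\varphi_{sc}\in\Lsc$ true in $\fA$, with the following properties for every superstructure $\fB$ of $\fA$ with $|\fB|>\theta$:
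\begin{enumerate}
\item If $\fB\models\varphi_{str}$, then the corresponding reduct of $\fB$ is isomorphic to a structure $\langle N,\in,P\rangle$ with $N$ transitive and $V_\theta\in N$. Moreover, the induced map $\map{j}{\langle V_\theta,\in,C\cap V_\theta\rangle}{\langle N,\in,P\rangle}$ is elementary.
\item If $\fB\models\varphi_{sc}$, then, in addition, $j[\beta]\in N$ holds for all $\beta<\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $\langle V_\theta,\in,C\cap V_\theta\rangle$ by a constant for $\emptyset$, the operation $\langle x,y\rangle\mapsto x\cup\{y\}$, and its own satisfaction relation. Let $\varphi_{str}$ be the conjunction of the following statements:
\begin{enumerate}[label=(\alph*)]
\item The relation $\in$ is extensional and well-founded.
\item The constant and the operation satisfy their definitions, and the new relation satisfies Tarski's clauses.
\item For every $y$, if the set of elements of $y$ is smaller than the universe, then each of its subsets is the set of elements of some $z$.
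\end{enumerate}
Let $\varphi_{sc}$ consist of $\varphi_{str}$ together with the following statement:
\begin{enumerate}[label=(\alph*),start=4]
\item Every set that is smaller than the universe and is included in the set of elements of some $y$ is the set of elements of some $z$.
\end{enumerate}
These sentences belong to the required fragments, and they hold in $\fA$ because $\theta$ is a limit ordinal.

Let $\fB$ be as in (1). By (a), it collapses to a transitive set $N$. By (b), the new relation of $\fB$ is the true satisfaction relation of $\langle N,\in,P\rangle$. Formulas and finite assignments are built from $\emptyset$ and elements of $V_\theta$ by the added operation, so $j$ preserves them. Since $j$ also preserves the satisfaction relation, it is elementary.

In particular, $N$ contains the rank of each of its elements, and $N\cap V_\alpha\in N$ holds for all ordinals $\alpha\in N$. As $|N|>\theta=|V_\theta|$, we have $\theta\in N$. If $\alpha<\theta$ and $N\cap V_\alpha=V_\alpha$, then $|V_\alpha|<|N|$, and (c) yields $V_{\alpha+1}\subseteq N$. By induction, it follows that $V_\theta\in N$. Finally, $j[\beta]$ is a subset of $j(\beta)$ of size less than $|N|$, so (d) implies (2).
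\end{proof}

Let us say that a sentence $\chi$ of some logic, in the language $\{\in,P\}$, \emph{describes} a class $C$ if it has the following two properties:
\begin{itemize}
\item It holds in $\langle V_\theta,\in,C\cap V_\theta\rangle$ for every $\beth$-fixed point $\theta$.
\item If $\langle N,\in,P\rangle$ is a transitive model of $\chi$ and $V_\alpha\in N$ is smaller than $N$, then $P\cap V_\alpha=C\cap V_\alpha$.
\end{itemize}
For example, $\forall x\,\neg P(x)$ describes $\emptyset$.

\begin{proposition}\label{proposition:backward}
Assume that $\chi$ describes $C$. If the defining property of ULST cardinals holds at $\kappa$ for all sentences $\varphi\wedge\chi$ with $\varphi\in\Lstr$, then some $\mu\leq\kappa$ is $C$-strong. If it holds for all such sentences with $\varphi\in\Lsc$, then some $\mu\leq\kappa$ is $C$-supercompact.
\end{proposition}

\begin{proof}
Assume, towards a contradiction, that no $\mu\leq\kappa$ is $C$-large. Call a $\beth$-fixed point $\theta>\kappa$ a \emph{bound for $\kappa$} if for every $\mu\leq\kappa$, there is $\beta\in[\mu,\theta)$ such that $\mu$ is not $(\beta,C)$-large. Let $\theta$ be the least bound for $\kappa$. By locality, $\langle V_\theta,\in,C\cap V_\theta\rangle$ believes that there is no bound for $\kappa$.

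Let $\fA$ be given by Lemma \ref{lemma:sentence}. Since $|\fA|\geq\kappa$, it has a superstructure of size greater than $\theta$ that satisfies $\chi$ and the relevant one of $\varphi_{str}$ and $\varphi_{sc}$. We obtain an embedding $j$ into a structure $\langle N,\in,P\rangle$ as in that lemma, and $\chi$ ensures that $P\cap V_\theta=C\cap V_\theta$.

As noted in the proof of Lemma \ref{lemma:critical}, the model $N$ is correct about largeness below $\theta$. So it believes that $\theta$ is a bound for $\kappa$. By elementarity, it also believes that there is no bound for $j(\kappa)$. Hence $j(\kappa)\neq\kappa$, and $j$ has a critical point $\mu\leq\kappa$. By Lemma \ref{lemma:critical}, the cardinal $\mu$ is $(\beta,C)$-large for all $\beta\in[\mu,\theta)$. This contradicts the choice of $\theta$.
\end{proof}

\subsection{Supercompact cardinals}

We will use Solovay's theorem \cite{Solovay} that $2^\nu=\nu^+$ holds for every singular strong limit cardinal $\nu$ above a strongly compact cardinal.

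\begin{proof}[Proof of Theorem \ref{theorem:sc}]
We already observed that (2) implies (3), and Proposition \ref{proposition:backward} with $C=\emptyset$ shows that (3) implies (1).

Assume that $\mu\leq\kappa$ is supercompact, and let $T$ be a ${<}\kappa$-satisfiable $\Lsc$-theory. Pick a strong limit cardinal $\nu>\max(\mu,|T|)$ of cofinality $\mu$ such that every subset of $T$ of size less than $\mu$ has a model of size less than $\nu$. Then $\nu^{<\mu}=\nu$ and $2^\nu=\nu^+$. Let $\map{j}{V}{M}$ be the ultrapower by a normal fine measure on $\pow_\mu(\nu)$. Then ${}^\nu M\subseteq M$, $j(\mu)>\nu$ and
\[|j(\nu)| ~\leq~ \nu^{|\pow_\mu(\nu)|} ~=~ \nu^+.\]

In $M$, the set $j[T]$ is a subset of $j(T)$ of size less than $j(\mu)$. By elementarity, $M$ contains a structure $\fB$ that it believes to be a model of $j[T]$ of size less than $j(\nu)$. Then $|\fB|\leq\nu^+$. Lemma \ref{lemma:persistence}(3), applied with $\lambda=\nu^+$, shows that $\fB$ really is a model of $j[T]$. Hence $T$ is satisfiable.
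\end{proof}

\begin{remark}
If we allow conjunctions and disjunctions of length less than $\kappa$ in $\Lsc$, then $\kappa$ is a strong compactness cardinal for the resulting logic if and only if $\kappa$ itself is supercompact. The above proof with $\mu=\kappa$ gives one direction. For the other, let $\theta>\kappa$ be a $\beth$-fixed point. Add to the diagram of the structure from Lemma \ref{lemma:sentence} the sentence $\varphi_{sc}$, the sentences $\forall x\,(x\in c_\alpha\leftrightarrow\bigvee_{\beta<\alpha}x=c_\beta)$ for $\alpha<\kappa$, and the statement that $\theta^+$-many new constants are distinct elements of $c_\kappa$. This theory is ${<}\kappa$-satisfiable, and a model of it yields an embedding with critical point $\kappa$ to which Lemma \ref{lemma:critical}(2) applies.
\end{remark}

\subsection{Strong cardinals}

\begin{proof}[Proof of Theorem \ref{theorem:str}]
Clearly, (2) implies (3), and Proposition \ref{proposition:backward} shows that (3) implies (1).

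Assume that $\mu\leq\kappa$ is strong, and let $\fA$ be a model of an $\Lstr$-theory $T$ with $|\fA|\geq\kappa$. Given a $\beth$-fixed point $\lambda>|\fA|$, let $\map{j}{V}{M}$ be as in Lemma \ref{lemma:small}. Since $|\fA|\geq\mu$ and $j(\mu)\geq\lambda$, we have $|j(\fA)|=\lambda$. The model $M$ believes that $j(\fA)$ satisfies $j(T)$, and it contains all bounded subsets of $\lambda$. By Lemma \ref{lemma:persistence}(2), the structure $j(\fA)$ is a model of $j[T]$. Since $j$ embeds $\fA$ into this structure, $\fA$ has a superstructure of size $\lambda$ that satisfies $T$.
\end{proof}

We also determine the strong compactness cardinals of $\Lstr$. Following \cite{BM}, we call a cardinal $\kappa\geq\mu$ \emph{$\mu$-strongly compact} if for every set $X$, there is a $\mu$-complete fine ultrafilter on $\pow_\kappa(X)$.

\begin{proposition}\label{proposition:compactStr}
A cardinal $\kappa$ is a strong compactness cardinal for $\Lstr$ if and only if it is $\mu$-strongly compact for some strong cardinal $\mu\leq\kappa$.
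\end{proposition}

\begin{proof}
First, assume that $\mu$ is strong and $\kappa$ is $\mu$-strongly compact. Let $T$ be a ${<}\kappa$-satisfiable $\Lstr$-theory, and let $\map{i}{V}{M_0}$ be the ultrapower by a $\mu$-complete fine ultrafilter on $\pow_\kappa(T)$. Then $V_\mu\subseteq M_0$, and there are $D,\fB\in M_0$ such that $i[T]\subseteq D\subseteq i(T)$ and $M_0$ believes that $\fB$ is a model of $D$. Apply Lemma \ref{lemma:small} to a $\beth$-fixed point $\lambda>\max(\mu,|\fB|)$ to obtain $j$. The inner model $j(M_0)$ includes $j(V_\mu)\supseteq V_\lambda$ and believes that $j(\fB)$ is a model of $j(D)$. As $|j(\fB)|\leq\lambda$, Lemma \ref{lemma:persistence}(2) shows that $j(\fB)$ satisfies $(j\circ i)[T]$.

Now, let $\kappa$ be a strong compactness cardinal for $\Lstr$. By Theorem \ref{theorem:str}, there is a least strong cardinal $\mu$, and $\mu\leq\kappa$. Given a set $X$, pick a $\beth$-fixed point $\theta$ such that $X,\kappa\in V_\theta$ and every ordinal below $\mu$ fails to be $(\beta,\emptyset)$-strong for some $\beta<\theta$. Let $\fA$ be given by Lemma \ref{lemma:sentence} for $C=\emptyset$. Consider the theory that consists of:
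\begin{itemize}
\item The diagram of $\fA$, using constants $c_x$, and the sentence $\varphi_{str}$.
\item The statements that $\theta^+$-many new constants are pairwise distinct.
\item The first-order statement that a new constant $d$ is an element of $\pow_{c_\kappa}(c_X)$, and the statements $c_x\in d$ for $x\in X$.
\end{itemize}
This theory is ${<}\kappa$-satisfiable. A model of it yields $\map{j}{V_\theta}{N}$ and $d\in j(\pow_\kappa(X))$ with $j[X]\subseteq d$. By Lemma \ref{lemma:critical}, the embedding $j$ moves no ordinal below $\mu$. Hence $\Set{Y\subseteq\pow_\kappa(X)}{d\in j(Y)}$ is a $\mu$-complete fine ultrafilter.
\end{proof}

\section{On the limits of compactness}\label{section:limits}

We now show that no reasonable logic does for measurable or strong cardinals what $\Lsc$ does for supercompact cardinals. The argument combines two classical ideas. The first is the method of Makowsky and Shelah \cite{MS} for turning a failure of compactness into a cofinally characterizable cardinal. The second is the argument of Prikry and Silver that derives stationary reflection from indecomposable ultrafilters (see \cite{Prikry}). We give the details because our logics need not be closed under negation. Abstract logics are understood as in \cite[Section 6]{HLM}.

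Given a language $\tau$, let $\tau^*$ consist of a binary relation symbol $D$ and a copy of each symbol of $\tau$ with one additional argument. If $\fB$ is a $\tau^*$-structure and $b\in\fB$, then $\fB_b$ is the $\tau$-structure with universe $\Set{x}{D(b,x)}$ obtained by setting the additional argument to $b$. It is defined whenever this set is non-empty and closed under the resulting functions.

\begin{definition}
An abstract logic $\LL$ \emph{admits families} if it contains first-order logic and, for every $\LL$-sentence $\varphi$ in a language $\tau$ and every new unary relation symbol $S$, there is an $\LL$-sentence $\varphi^S$ that holds in a structure $\fB$ if and only if $\fB_b$ is defined and satisfies $\varphi$ for all $b\in S^\fB$.
\end{definition}

This is a weak form of the usual closure under relativization, substitution and universal quantification. In particular, all logics in Definition \ref{definition:fragments} admit families.

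\begin{theorem}\label{theorem:reflection}
Let $\kappa$ be a strong compactness cardinal for an abstract logic $\LL$ that admits families and is not compact. Then there is a regular cardinal $\mu<\kappa$ such that for every regular $\lambda\geq\kappa$, every stationary subset of $\Set{\alpha<\lambda}{\cof(\alpha)=\mu}$ reflects.
\end{theorem}

\begin{proof}
Let $T$ be a finitely satisfiable $\LL$-theory without a model, chosen of minimal size. All smaller subsets of $T$ are satisfiable, and hence $|T|<\kappa$. Set $\mu=\cof(|T|)$. Write $T$ as the union of an increasing sequence $\langle T_\xi~\vert~\xi<\mu\rangle$ of theories with models $\fA_\xi$.

Assume, towards a contradiction, that $\lambda\geq\kappa$ is regular and $E$ is a non-reflecting stationary set of ordinals of cofinality $\mu$ in $\lambda$. Fix strictly increasing cofinal maps $\map{\eta_\alpha}{\mu}{\alpha}$ for $\alpha\in E$.

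\begin{claim*}
For every $\delta<\lambda$, there is $\map{h}{E\cap\delta}{\mu}$ such that the tails $\Set{\eta_\alpha(\xi)}{\xi\geq h(\alpha)}$ are pairwise disjoint.
\end{claim*}

\begin{proof}[Proof of the Claim]
We use induction on $\delta$. If $\delta=\gamma+1$ and $\gamma\in E$, then the range of $\eta_\gamma$ is bounded in every $\alpha\in E\cap\gamma$. So we can shorten the given tails to avoid it. If $\delta$ is a limit ordinal, pick a closed unbounded subset of $\delta$ that contains $0$ and is disjoint from $E$. Every $\alpha\in E\cap\delta$ lies strictly between two consecutive elements $\gamma<\gamma'$ of this set. We use the tail given by the function for $\gamma'$, shortened to lie above $\gamma$.
\end{proof}

Let $\fB$ be an expansion of a sufficiently large structure $\langle H_\theta,\in\rangle$ that has constants $c_x$ for all of its elements, satisfies $\fB_\xi=\fA_\xi$ for all $\xi<\mu$, and has predicates $S_\xi$ for the intervals $[\xi,\mu)$. Consider the theory that consists of:
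\begin{itemize}
\item The first-order theory of $\fB$.
\item The sentences $\varphi^{S_\xi}$ for $\xi<\mu$ and $\varphi\in T_\xi$.
\item The sentences $c_\alpha\in d\in c_\lambda$ for $\alpha<\lambda$, where $d$ is a new constant.
\end{itemize}
Since $\lambda\geq\kappa$ is regular, this theory is ${<}\kappa$-satisfiable. Let $\fN$ be a model of it, and let $\map{e}{\fB}{\fN}$ be the induced elementary embedding.

Every element $b$ of $e(\mu)$ in $\fN$ lies below $e(\xi)$ for some $\xi<\mu$. Otherwise, $b$ would satisfy all predicates $S_\xi$, and $\fN_b$ would be a model of $T$. In $\fN$, let $h$ be given by the claim for the ordinal $d$. For each $\alpha\in E$, we can then pick $\xi_\alpha<\mu$ with $h(e(\alpha))<e(\xi_\alpha)$. Since the tails given by $h$ are disjoint, the map $\alpha\mapsto\eta_\alpha(\xi_\alpha)$ is injective on $E$. It is also regressive, which contradicts Fodor's Lemma.
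\end{proof}

\begin{corollary}\label{corollary:limits}
If $\ZFC$ is consistent with a Woodin cardinal, then $\ZFC$ is consistent with ``$\Ord$ is Woodin'' together with the scheme stating that every abstract logic that admits families and has a strong compactness cardinal is compact.
\end{corollary}

\begin{proof}
By \cite{MitchellSteel}, there is a Mitchell--Steel model with a Woodin cardinal $\delta$, and by \cite{SZ}, the principle $\square_\nu$ holds in it for all infinite cardinals $\nu$. Its rank initial segment of height $\delta$ satisfies $\ZFC$ and ``$\Ord$ is Woodin''. The principle $\square_\nu$ implies that every stationary subset of $\nu^+$ has a non-reflecting stationary subset. Hence the conclusion of Theorem \ref{theorem:reflection} fails in this model for every $\kappa$.
\end{proof}

This model contains strong cardinals. In it, the least strong compactness cardinal of a logic that admits families is $\omega$ whenever it exists. So this cardinal is neither the least measurable nor the least strong cardinal.

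\section{Generalized quantifiers}\label{section:VP}

By a \emph{generalized quantifier}, we mean an isomorphism-closed class $K$ of structures for a finite relational language, whose symbols we take to be hereditarily finite. We write $K(Y,R_1,\ldots,R_m)$ for the statement that the set $Y$, together with the restrictions of the relations $R_i$ to $Y$, is a member of $K$.

\begin{definition}
The logics $\Lstr(K)$ and $\Lsc(K)$ are defined like $\Lstr$ and $\Lsc$, but starting in addition from all formulas of the form
\[|Y|<|Z| ~\longrightarrow~ K(Y,R_1,\ldots,R_m).\]
\end{definition}

Given a class $C$, let $K_C$ consist of all structures that are isomorphic to $\langle y,\in,C\cap y\rangle$ for some non-empty transitive set $y$. Let $\chi_C$ be the $\Lstr(K_C)$-sentence which says that, for every non-empty transitive $y$ whose set of elements is smaller than the universe, the substructure on this set belongs to $K_C$. Since isomorphisms between transitive sets are trivial, $\chi_C$ describes $C$.

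\begin{proof}[Proof of Theorem \ref{theorem:global}]
In both parts, (b) implies (c). Moreover, by Proposition \ref{proposition:backward} applied to $\chi_C$, scheme (c) yields a $C$-strong cardinal for every class $C$ in part (1), and a $C$-supercompact cardinal for every class $C$ in part (2).

(1) It remains to show that a $K$-strong cardinal $\mu$ is a strong ULST cardinal for $\Lstr(K)$. We repeat the proof of Theorem \ref{theorem:str}, using Lemma \ref{lemma:small} with $C=K$. The model $M$ interprets the quantifier by the class $j(K)=\bigcup_\alpha j(K\cap V_\alpha)$. This class is closed under isomorphisms in $M$, and $j(K)\cap V_\lambda=K\cap V_\lambda$ holds because $\lambda\leq j(\mu)$.

We only have to add one case to the induction in Lemma \ref{lemma:persistence}. Assume that $|Y|<|Z|\to K(Y,R_1,\ldots,R_m)$ holds in $M$, and that $|Y|<|Z|$ holds in $V$. Then $|Y|<|Z|$ holds in $M$, so the structure on $Y$ belongs to $j(K)$. Since $|Y|<\lambda$, the model $M$ contains a copy of this structure whose universe is an ordinal below $\lambda$. This copy lies in $j(K)\cap V_\lambda\subseteq K$, as required.

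(2) Under Vop\v{e}nka's Principle, Makowsky's theorem \cite{Makowsky} provides a strong compactness cardinal for the extension of $\LL^2$ by $K$, and hence for $\Lsc(K)$.

Conversely, assume (c), and let $\mathcal{C}$ be a proper class of $\tau$-structures. Fix $\gamma$ with $\tau\in V_\gamma$, set $C=\mathcal{C}\cup\{\gamma\}$, and let $\mu$ be $C$-supercompact. Pick $\fB\in\mathcal{C}\setminus V_\mu$ and a $\beth$-fixed point $\beta>\gamma$ with $\fB\in V_\beta$. Let $\map{j}{V}{M}$ witness that $\mu$ is $(\beta,C)$-supercompact. Since $\gamma\in j(C\cap V_\mu)$, the set $C\cap V_\mu$ contains an ordinal. Hence $\gamma<\mu$, and $j$ fixes $\tau$ pointwise.

As $V_\beta\subseteq M$ and $j[\beta]\in M$, the elementary embedding $j\restriction\fB$ of $\fB$ into $j(\fB)$ belongs to $M$. Moreover, $\fB\in j(\mathcal{C}\cap V_\mu)$. By elementarity, some member of $\mathcal{C}\cap V_\mu$ embeds elementarily into $\fB$, and it is different from $\fB$.
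\end{proof}

\section{Globally superstrong cardinals}\label{section:gss}

Call an ordinal $\beta$ a \emph{target} of an infinite cardinal $\kappa$ if there is an elementary embedding $\map{j}{V}{M}$ into an inner model with $j(\kappa)=\beta$ and $V_\beta\subseteq M$. The cardinal $\kappa$ is \emph{$\Psi_{gss}$-large} if and only if it has unboundedly many targets (see \cite[Lemma 2.5 and Section 7]{HLM}). It is \emph{globally superstrong} \cite{CT} if unboundedly many targets are witnessed by embeddings with critical point $\kappa$.

By Lemma \ref{lemma:extend}, targets are witnessed by set-sized embeddings. In this formulation, being a target is upwards absolute from $V_\theta$ to $V$ for every $\beth$-fixed point $\theta$. Moreover, \emph{if $\rho$ is a target of $\kappa$, then every target of $\rho$ is a target of $\kappa$}. Indeed, if $\map{j_0}{V}{M_0}$ and $j_1$ are the respective witnesses, then $V_{j_1(\rho)}=j_1(V_\rho)\subseteq j_1(M_0)$, so we can use $j_1\circ j_0$.

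\begin{lemma}\label{lemma:bounded}
Let $\nu$ be the least $\Psi_{gss}$-large cardinal. Then $\nu$ and its targets are $\beth$-fixed points. Moreover, there is an ordinal $b$ such that $j[\nu]\subseteq b$ holds for every embedding $j$ that witnesses a target of $\nu$.
\end{lemma}

\begin{proof}
Clearly, $\nu$ is uncountable. By minimality, there is a cardinal $b_0$ that bounds the targets of all infinite cardinals below $\nu$. If $j$ witnesses a target of $\nu$ and $\alpha<\nu$ is infinite, then $j(|\alpha|)$ is a target of $|\alpha|$. Hence $j(\alpha)<b$, where $b=b_0^+$.

If $\nu\leq|V_\alpha|$ held for some $\alpha<\nu$, then all targets of $\nu$ would have cardinality at most $|V_b|$. So $\nu$ is a $\beth$-fixed point. Since $V_\nu$ embeds elementarily into $V_\beta$ for every target $\beta$, the same is true of $\beta$.
\end{proof}

The first part of Theorem \ref{theorem:gss} comes from the pigeonhole principle.

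\begin{lemma}\label{lemma:pigeonhole}
There is a $\Psi_{gss}$-large cardinal below every supercompact cardinal $\sigma$.
\end{lemma}

\begin{proof}
Let $\beta>\sigma$ be a $\beth$-fixed point, and let $\theta$ be the next one. By Magidor's characterization of supercompactness (see \cite{Magidor} or \cite[Theorem 22.10]{Kanamori}), there is $\bar\theta<\sigma$ and an elementary embedding $\map{\pi}{V_{\bar\theta}}{V_\theta}$. Then $\bar\theta$ is a $\beth$-fixed point. Since $\beta$ is the largest $\beth$-fixed point in $V_\theta$, we have $\beta=\pi(\bar\beta)$ for a $\beth$-fixed point $\bar\beta<\bar\theta$, and $\pi(V_{\bar\beta})=V_\beta$. By Lemma \ref{lemma:extend}, the ordinal $\beta$ is a target of $\bar\beta$. As $\bar\beta<\sigma$, a single $\bar\beta$ occurs for unboundedly many $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:gss}]
(1) By Lemma \ref{lemma:pigeonhole}, the least $\Psi_{gss}$-large cardinal $\nu$ exists and is smaller than $\sigma$. Assume, towards a contradiction, that $\nu$ is regular. By Lemma \ref{lemma:bounded}, it is then inaccessible.

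If $\beta>\sigma$ is a target of $\nu$, then $V_\beta$ is elementarily equivalent to $V_\nu$. So it is a model of $\ZFC$, and $\sigma$ is supercompact in it. By Lemma \ref{lemma:pigeonhole} applied in $V_\beta$, this model has a least $\Psi_{gss}$-large cardinal $\nu_\beta<\sigma$. Hence $V_\nu$ has a least $\Psi_{gss}$-large cardinal $\bar\nu<\nu$. Every embedding witnessing that $\beta$ is a target of $\nu$ maps $\bar\nu$ to $\nu_\beta$, so $\nu_\beta$ is a target of $\bar\nu$.

There is $\rho<\sigma$ with $\nu_\beta=\rho$ for unboundedly many $\beta$. The targets of $\rho$ are unbounded in each of these $\beta$, and all of them are targets of $\bar\nu$. Therefore, $\bar\nu$ is $\Psi_{gss}$-large, contradicting the minimality of $\nu$.

Next, let $\tau$ be globally superstrong. Then $V_\tau\prec V_\beta$ holds for unboundedly many $\beth$-fixed points $\beta$. Since $\sigma$ is supercompact in these models once $\beta>\sigma$, some $\sigma'<\tau$ is supercompact in $V_\tau$, and hence in all of them. So $\sigma'$ is supercompact, and $\sigma\leq\sigma'<\tau$.\footnote{This also follows from the $\Sigma_3$-correctness of globally superstrong cardinals, proved in \cite{CT}.}

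(2) Assume that the least $\Psi_{gss}$-large cardinal $\nu$ is not globally superstrong, and let $b$ be as in Lemma \ref{lemma:bounded}. Every sufficiently large target $\beta$ of $\nu$ is then witnessed by an embedding $j$ with critical point $\mu<\nu$. The map $\map{j\restriction V_\nu}{V_\nu}{V_\beta}$ satisfies the assumptions of Lemma \ref{lemma:critical}(2) for $C=\emptyset$. By locality, $\mu$ is supercompact in $V_\nu$, and hence $j(\mu)<b$ is supercompact in $V_\beta$. It follows that a single cardinal below $b$ is supercompact in $V_\beta$ for unboundedly many $\beth$-fixed points $\beta$. This cardinal is supercompact.
\end{proof}

In particular, a $\Psi_{gss}$-large cardinal exists if and only if there is a supercompact or a globally superstrong cardinal. If a supercompact cardinal is consistent, then the first part of \cite[Question 7.3]{HLM} has a negative answer and its second part has a positive one.

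\section{Open questions}\label{section:questions}

Closing any of our fragments under negation produces all of $\LL^2$. Corollary \ref{corollary:limits} does not exclude that other logics with negation characterize supercompactness.

\begin{question}
Is there a generalized quantifier, definable by a second-order sentence, such that the strong compactness cardinals of first-order logic with this quantifier are provably the cardinals greater than or equal to a supercompact cardinal?
\end{question}

In Lemma \ref{lemma:critical}, Kunen's theorem forces the critical point of an embedding to be large. This argument needs the target model to contain long initial segments of the universe, so it does not apply to strongly compact cardinals. The following variant of \cite[Question 7.4]{HLM} is therefore left open.

\begin{question}
Is there a restriction on second-order quantifiers, formulated without reference to large cardinals, for which the least strong compactness cardinal of the resulting fragment is provably the least strongly compact cardinal?
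\end{question}

\end{document}
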